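\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\val}{\mathsf v}
\newcommand{\at}{\mathsf a}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[The number of atoms in domains with two maximal ideals]{The number of atoms in Cohen--Kaplansky domains with two maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sufficiently large integer is the number of atoms of an atomic domain of characteristic zero with two maximal ideals and no prime elements. This proves a conjecture of Clark, Gosavi and Pollack up to finitely many cases. The result was previously known only under the conjectures of Goldbach and Schinzel.
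\end{abstract}

\maketitle

\section{Introduction}

An integral domain that is not a field is a \emph{Cohen--Kaplansky domain} (CK domain) if every nonzero nonunit is a product of irreducible elements (atoms) and there are only finitely many atoms. Atoms are always counted up to associates. A domain is \emph{primefree} if none of its elements is prime.

In 1946, Cohen and Kaplansky \cite{CK} proved that a CK domain is Noetherian, one-dimensional and semilocal, and that its number of atoms is the sum of the numbers of atoms of its localizations at maximal ideals. They found primefree local CK domains with $n$ atoms for $3\le n\le 10$, and their results exclude $n=11$. Anderson and Mott \cite{AM} developed the structure theory and computed further examples. Coykendall and Spicer \cite{CS} deduced from a form of Goldbach's conjecture that every $n\ge3$ is the number of atoms of some primefree CK domain. Clark, Gosavi and Pollack \cite{CGP} proved this unconditionally by allowing more maximal ideals, and asked for which $n$ and $r$ there is a primefree CK domain with $n$ atoms and $r$ maximal ideals \cite[Question~2]{CGP}.

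The condition $n\ge 3r$ is necessary. It is shown in \cite{CGP} to be sufficient if $r\ge4$, and also if $r=3$ and $n$ is even or large. For $r=2$, Clark, Gosavi and Pollack conjectured that every $n\ge6$ occurs, even in characteristic zero. They obtained a set of $n$ of density one. To reach all large $n$, they assumed Goldbach's conjecture for even $n$ and a conjecture of Schinzel on the equation $n=p_1^2+p_1+p_2+2$ in primes for odd $n$. Our main result removes both assumptions.

\begin{theorem}\label{main}
There is $n_0\in\N$ such that, for every $n\ge n_0$, there is a primefree CK domain of characteristic zero with exactly $n$ atoms and exactly two maximal ideals.
\end{theorem}

Two maximal ideals cannot be replaced by one, because almost all primes fail to be the number of atoms of a local CK domain \cite{CK,CGP}. We do not compute $n_0$, and the conjecture remains open for $n<n_0$.

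The new ingredient concerns local domains, whose numbers of atoms are the subject of a question of Anderson and Bombardier \cite[Question~5.2]{AB}. Let $\cN$ be the set of numbers of atoms of primefree local CK domains of characteristic zero. We prove that, for every $\varepsilon>0$ and all large $x$, the set $\cN$ contains an arithmetic progression of at least $x^{1-\varepsilon}$ integers not exceeding $x$. These integers can be taken to be odd (Corollary~\ref{odd}). By comparison, the families of local domains used in \cite{CGP} give $O(x^{1/2})$ odd values up to $x$. With such a long progression, the Goldbach-type problem is replaced by the problem of finding a single prime in a residue class.

Section 2 contains the results that we quote and a lemma on Sidon spaces. In Section 3 we attach a local order to a family of subspaces of a Sidon space and count its atoms. In Section 4 we choose the subspaces so that this count runs through an arithmetic progression, and we deduce Theorem~\ref{main} and two corollaries.

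\section{Preliminaries}

For integers $a,b$, we write $[a,b]=\{i\in\Z\mid a\le i\le b\}$. The ring of $p$-adic integers is denoted by $\Z_p$. If a one-dimensional local Noetherian domain has a prime element, then it is a discrete valuation ring. Such a domain is therefore primefree as soon as it has more than one atom.

The following is a special case of the Globalization Theorem of \cite[Section~1.2]{CGP}.

\begin{proposition}\label{glob}
If $n_1,n_2\in\cN$, then there is a primefree CK domain of characteristic zero with exactly $n_1+n_2$ atoms and exactly two maximal ideals.
\end{proposition}

One of our two summands will come from the following standard examples (compare \cite{CK,AM,CS}).

\begin{lemma}\label{quadratic}
For every prime $p$, we have $p+1\in\cN$ and $2p\in\cN$.
\end{lemma}

\begin{proof}
Let $V$ be the valuation ring of a quadratic extension of $\Q_p$ with ramification index $e$, and let $R=\Z_p+pV$. The maximal ideal of $R$ is $pV$, so the set of atoms is $pV\setminus p^2V$. It consists of $e\cdot(V^\times:R^\times)$ classes of associates. The index equals $|(V/pV)^\times|/(p-1)$, which is $p+1$ for $e=1$ and $p$ for $e=2$.
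\end{proof}

From prime number theory we need a common generalization of the theorems of Hoheisel and Linnik. It goes back to Fogels \cite{Fo}; see also \cite[Theorem~7]{Ga} and \cite{TZ}.

\begin{proposition}\label{primes}
There is a constant $\kappa\in(0,1)$ such that the following holds for all sufficiently large $y$. If $1\le M\le y^\kappa$ and $\gcd(b,M)=1$, then there is a prime $p\equiv b\pmod M$ with $y-y^{1-\kappa}\le p\le y$.
\end{proposition}

From now on, $k=\F_3$, and $F$ is a field with $Q=3^f$ elements. Subspaces and dimensions are taken over $k$. A \emph{line} (resp.\ \emph{plane}) is a subspace of dimension one (resp.\ two). Following Bachoc, Serra and Z\'emor \cite{BSZ}, we call a subspace $E\subseteq F$ a \emph{Sidon space} if, for all nonzero $u_1,\dots,u_4\in E$,
\[u_1u_2=u_3u_4\quad\Longrightarrow\quad\{ku_1,ku_2\}=\{ku_3,ku_4\}.\]
The next lemma is sufficient for us. Sharper existence results can be found in \cite{RRT}.

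\begin{lemma}\label{sidon}
If $d\in\N$ and $f>4d$, then there is a Sidon space $E\subseteq F$ of dimension $d$ with $1\in E$.
\end{lemma}

\begin{proof}
There are at most $3^{4d}$ nonzero polynomials $\ell_1\ell_2-\ell_3\ell_4$, where the $\ell_i$ are linear forms over $k$ in $d$ variables. Each has at most $2Q^{d-1}$ zeros in $F^d$. Since $2\cdot3^{4d}<Q$, some point of $F^d$ is a zero of none of them. Its coordinates are linearly independent (take $\ell_1=\ell_2$ and $\ell_3=0$). They span a Sidon space by unique factorization in the polynomial ring. Now divide this space by one of its nonzero elements.
\end{proof}

\section{A Family of Local Orders}

In the ring $k+EX+X^2F[[X]]$, an element of order two is reducible if and only if its leading coefficient is a product of two elements of $E$. This connection between atoms and product sets of subspaces is used in \cite{AM,Ka,AB}. We apply it with $F$ replaced by a square-zero extension of $F$ whose coordinates sit at many different valuations.

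Fix a Sidon space $E\subsetneq F$ of dimension $d$ with $1\in E$, and integers $D\ge4$ and $g\ge1$. Set
\[h=Dg+1,\qquad e=2h,\qquad\Gamma=D\N_0+h\N_0 .\]
By Sylvester's formulas, $\N_0\setminus\Gamma$ has
\[G=(D-1)(h-1)/2\]
elements, the largest of which is $Dh-D-h$. The numbers $D\sigma$ and $D\sigma+h$ with $\sigma\in[0,h-1]$ form a complete residue system modulo $e$, and each is the least element of $\Gamma$ in its class. We call the nonzero ones \emph{levels}. Since $D\sigma+h=D(\sigma+g)+1$, the set of levels is
\[\Omega=\{D\sigma\mid\sigma\in[1,h-1]\}\cup\{D\sigma+1\mid\sigma\in[g,h+g-1]\}.\]

Let $A$ be the unramified extension of $\Z_3$ with residue field $F$, and write $t=3$ for its prime element. Let $V=A[\pi]$ with $\pi^e=t$. This is a complete discrete valuation ring with residue field $F$, and we normalize its valuation by $\val(\pi)=1$. The $A$-span of $\{\pi^\gamma\mid\gamma\in\Gamma\}$ is a subring
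\[B=A\oplus\bigoplus_{\omega\in\Omega}A\pi^\omega\]
of index $Q^G$ in $V$. Let $C=A+tB$. Since $(tB)^2\subseteq tC$, the map
\[\rho\colon C\to F\times F^\Omega,\qquad \alpha+t\sum_{\omega\in\Omega}\beta_\omega\pi^\omega\mapsto\big(\bar\alpha,(\bar\beta_\omega)_\omega\big)\]
is a ring homomorphism for the multiplication $(u,y)(u',y')=(uu',uy'+u'y)$. It is surjective with kernel $tC$.

Choose a subspace $W_\omega\subseteq E$ for every level $\omega$. We put
\[W=\bigoplus_{\omega\in\Omega}W_\omega\subseteq F^\Omega,\qquad w=|W|,\]
and define
\[\m=t\rho^{-1}(E\times W),\qquad R=\Z_3+\m,\qquad J=t^3C.\]
We have $t\Z_3\subseteq\m$ and $\m\cdot\m\subseteq t^2C\subseteq\m$. Thus $R$ is a subring of finite index in $V$. It is a one-dimensional local Noetherian domain of characteristic zero with maximal ideal $\m$ and residue field $k$. Let $\at(W)$ be its number of atoms. Note that
\begin{equation}\label{index}
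(\m:J)=3^dwQ^e .
\end{equation}

The set of atoms of $R$ is $\m\setminus P$, where $P=\{bc\mid b,c\in\m\}$. Let
\[\overline P=\{(uu',uy'+u'y)\mid u,u'\in E,\ y,y'\in W\}.\]

\begin{lemma}\label{products}
We have $P=t^2\rho^{-1}(\overline P)$. In particular, $P$ contains $J$ and is a union of $|\overline P|$ cosets of $J$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $z\in C$ with $\rho(z)=(u,y)(u',y')$, where both factors lie in $E\times W$. We may assume that $u\ne0$. Indeed, the factors can be interchanged, and if $u=u'=0$, then $\rho(z)=(1,0)(0,0)$. Lift the factors to $b,c\in C$. Then $b$ is a unit of $C$ and $z-bc\in tC$, so $z=bc'$ with $c'\in c+tC$. Hence $t^2z=(tb)(tc')\in P$.
\end{proof}

Let $\mu$ be the additive Haar measure on $V$ with $\mu(\m)=1$. For an open set $Y\subseteq V$ on which $\val$ is bounded, we define
\begin{equation}\label{integral}
I(Y)=\int_YQ^{\val(z)}\,d\mu(z)=\mu(Y)+(Q-1)\sum_{j\ge1}Q^{j-1}\mu(Y\cap\pi^jV).
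\end{equation}

\begin{lemma}\label{basic}
We have
\[\at(W)=\tfrac12I(\m\setminus P)\le(D+8)h\,Q^{G+6h}.\]
Moreover, $\at(W)$ is divisible by $3$ and belongs to $\cN$.
\end{lemma}

\begin{proof}
Since $\pi^{4e+Dh}V\subseteq t^4B\subseteq J$, every atom has value less than $4e+Dh=(D+8)h$. From $\mu(R^\times)=2$ we get $I(zR^\times)=2$ for all nonzero $z\in R$, which proves the equality. For every $j\ge0$, we have
\[I(\pi^jV^\times)\le\mu(V)=(V:\m)\le(V:t^3B)=Q^{G+6h},\]
which proves the inequality.

For the divisibility we use an argument from \cite{CK}; see also \cite{AB}. The group $H=1+tC$ satisfies $H\m=\m$, so it permutes the atoms. It is not contained in $R$, because $E\ne F$. Thus $HR^\times/R^\times$ is a nontrivial finite $3$-group that acts freely on the classes of associated atoms. It follows that $3\mid\at(W)$, and in particular $R$ is primefree.
\end{proof}

The influence of a level on $\at(W)$ will be measured by the weights
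\[\theta_j=Q^{3e+j}\mu(J\cap\pi^{3e+j}V),\qquad j\in\N_0.\]
They depend on $W$ only through $w$.

\begin{lemma}\label{weights}
Every $\theta_j$ is an integer and a power of $3$, and the following hold.
\begin{itemize}
\item[(i)] $\theta_{j+1}/\theta_j\in\{1,Q\}$ for all $j\in\N_0$, and $\theta_{\omega+1}=Q\theta_\omega$ for all $\omega\in\Omega$.
\item[(ii)] $\theta_{D(h-1)}\ge Q^G\theta_{Dg}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{index}, we have $\theta_0=Q^{2e}/(3^dw)$, which is an integer since $3^dw\le Q^e$. The nonzero elements of the $A$-module $J$ have the values $3e+j$ with $j\in\{0\}\cup(e+\Gamma)$. Hence $\theta_{j+1}=\theta_j$ for these $j$, and $\theta_{j+1}=Q\theta_j$ for all others. No level lies in $\{0\}\cup(e+\Gamma)$, so (i) follows.

For (ii), we count the $j\in[h-1,D(h-1)-1]$ outside $e+\Gamma$. They include the $h+1$ elements of $[h-1,e-1]$. They also include $e+\gamma$ for all $\gamma\in\N_0\setminus\Gamma$ with $\gamma<Dh-D-2h$, and this condition excludes at most $h+1$ of the $G$ elements of $\N_0\setminus\Gamma$. So there are at least $G$ such $j$.
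\end{proof}

For a plane $\Pi\subseteq E$, let
\[S_\Pi=\{\omega\in\Omega\mid\Pi\subseteq W_\omega\}.\]
Sums over $\Pi$ run over all planes of $E$, unless stated otherwise.

\begin{proposition}\label{count}
Let $\nu=(3^d-1)/2$.
\begin{itemize}
\item[(i)] There are a rational number $c$ and a rational-valued function $\Psi$ on the subsets of $\Omega$, both depending on $W$ only through $(\dim W_\omega)_{\omega\in\Omega}$, such that
\[\at(W)=c+\sum_\Pi\Psi(S_\Pi).\]
If $\omega,\omega+1\in\Omega$ and all elements of $S\subseteq\Omega$ exceed $\omega+1$, then
\begin{equation}\label{swap}
\Psi(S\cup\{\omega+1\})-\Psi(S\cup\{\omega\})=6(Q-1)\theta_\omega3^{|S|}.
\end{equation}
\item[(ii)] We have
\begin{equation}\label{size}
|\overline P|=1+\nu(3w-1)+\sum_\Pi\Big(12w^23^{-|S_\Pi|}-6\big(3^{|S_\Pi|}-1\big)\Big)
\end{equation}
and, in the ring $\Z[1/3]$,
\begin{equation}\label{cong}
2\,\at(W)\equiv1-\frac{|\overline P|}{3^dwQ^e}\pmod{2(Q-1)}.
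\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $u,u'\in E$ span a plane $\Pi$. By the Sidon property, $uE\cap u'E=kuu'$. Hence
\begin{equation}\label{meet}
uW\cap u'W=\bigoplus_{\omega\in S_\Pi}kuu'.
\end{equation}
In particular, $uW\cap u'W\cap u''W=0$ if $ku,ku',ku''$ are three distinct lines. Note that $E$ contains $\nu$ lines and that every plane contains six unordered pairs of distinct lines. Write $\overline P=\overline P_1\cup\overline P_0$, where the first coordinate is nonzero on $\overline P_1$ and zero on $\overline P_0$, and let $P_i=t^2\rho^{-1}(\overline P_i)$.

A nonzero first coordinate $uu'$ determines the pair $\{ku,ku'\}$, and each pair of lines, distinct or not, gives two first coordinates. The corresponding second coordinates form the space $uW+u'W$. All elements of $P_1$ have value $2e$. Therefore
\begin{equation}\label{Pone}
|\overline P_1|=2\nu w+12\sum_\Pi w^23^{-|S_\Pi|},\qquad I(P_1)=Q^{2e}\mu(J)\,|\overline P_1|.
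\end{equation}
The second coordinates in $\overline P_0$ form the union of the $\nu$ spaces $uW$, and a nonzero vector lies in at most two of them. Thus
\[|\overline P_0|=1+\nu(w-1)-6\sum_\Pi\big(3^{|S_\Pi|}-1\big),\]
and \eqref{size} follows.

To compute $I(P_0\setminus J)$, consider arbitrary subspaces $Y_\omega\subseteq F$ of dimensions $\delta_\omega$, and let $L=t^2\rho^{-1}(0\times\bigoplus_\omega Y_\omega)$. The coefficient of $t^3\pi^\omega$ in an element of $L$ ranges over the preimage of $Y_\omega$ in $A$. Since the elements of $\Omega\cup\{0\}$ are distinct modulo $e$, the value of an element of $B$ is the least value of its components. Hence
\begin{equation}\label{layers}
\mu(L\cap\pi^jV)=\mu(J\cap\pi^jV)\prod_{\omega\ge j-3e}3^{\delta_\omega}.
\end{equation}
By \eqref{integral}, $I(L\setminus J)$ is a function $\Phi(\delta)$ of $\delta=(\delta_\omega)_\omega$. For the same reason, $I(\m\setminus J)$ depends on $W$ only through the dimensions of the $W_\omega$. Inclusion-exclusion and \eqref{meet} give
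\[I(P_0\setminus J)=\nu\,\Phi\big((\dim W_\omega)_\omega\big)-6\sum_\Pi\Phi(\mathbf 1_{S_\Pi}),\]
where $\mathbf 1_S$ is the indicator function of $S$. By Lemma~\ref{basic}, we have $2\,\at(W)=I(\m\setminus J)-I(P_1)-I(P_0\setminus J)$. Together with \eqref{Pone}, this yields the formula in (i) with
\[\Psi(S)=3\,\Phi(\mathbf 1_S)-6\,Q^{2e}\mu(J)\,w^23^{-|S|}.\]

Passing from $S\cup\{\omega\}$ to $S\cup\{\omega+1\}$ does not affect the second term of $\Psi$. It changes the product in \eqref{layers} only for $j=3e+\omega+1$, namely from $3^{|S|}$ to $3^{|S|+1}$. By \eqref{integral}, $\Phi$ increases by $(Q-1)Q^{-1}\theta_{\omega+1}\cdot2\cdot3^{|S|}$. Now \eqref{swap} follows from Lemma~\ref{weights}(i).

Finally, $(\m\setminus P)\cap\pi^jV$ is a union of nonzero cosets of $J\cap\pi^jV$, on which $z\mapsto-z$ acts without fixed points. Its measure therefore lies in $2\Z[1/3]$. By \eqref{integral}, we obtain $2\,\at(W)\equiv\mu(\m\setminus P)\pmod{2(Q-1)}$. This is \eqref{cong}, by Lemma~\ref{products} and \eqref{index}.
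\end{proof}

\section{Proof of the Main Theorem}

By \eqref{swap}, moving a plane from one level to the next changes the number of atoms by a known amount. This amount can be rescaled by also placing the plane at higher levels. We will arrange $3fD$ independent moves at each pair of consecutive levels, and combine them by means of the following lemma.

\begin{lemma}\label{digits}
Let $T\in\N$. Every integer in $[0,3^T-1]$ can be written as $\sum_{j=1}^Tb_j(3^j-1)/2$ with $b_1,\dots,b_T\in[0,3]$.
\end{lemma}

\begin{proof}
Put $r_j=(3^j-1)/2$. Since $r_1=1$ and $r_{j+1}=3r_j+1$, induction on $T$ shows that every integer in $[0,3r_T]$ has this form.
\end{proof}

\begin{proposition}\label{progression}
Let $\varepsilon\in(0,1)$ and let $x$ be sufficiently large in terms of $\varepsilon$. Then, for all $b,N\in\Z$, there are $a,M,L\in\N$ with $L\ge x^{1-\varepsilon}$ such that
\begin{itemize}
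\item[(i)] $a+jM\in\cN$ and $a+jM\le x$ for all $j\in[0,L-1]$;
\item[(ii)] $4\mid M$, $3\mid a$ and $a\equiv b\pmod4$;
\item[(iii)] $a\not\equiv N\pmod\ell$ for every prime $\ell>3$ dividing $M$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: The parameters.}
Fix $D\ge4$ with $32/(D-1)\le\varepsilon$. Implied constants may depend on $D$. Let $s$ be the least odd integer with $s\ge(\log x)^{1/6}$, and let $d=5s+1$, which is even. By Bertrand's postulate, we can choose $f$ with $4d<f\le8d$ such that $f/2$ is an odd prime. Let $E\subseteq F$ be as in Lemma~\ref{sidon}. In the notation of Section~3, let $g$ be maximal with
\[Q^{G+7h}\le x.\]
Then $f\asymp s$ and $g\asymp h\asymp s^5$. For large $x$, we therefore have
\begin{equation}\label{room}
3fD\le s^2,\qquad 3(fD)^2+3f\le g,\qquad 2h+f\le3^{2s}.
\end{equation}
Also $(D+8)h\le Q^h$, so Lemma~\ref{basic} gives $\at(W)\le x$ for every $W$. Increasing $g$ by one increases $G+7h$ by a constant. Hence $x<Q^{G+8h}$ for large $x$. Since $G\ge(D-1)h/4$, we have $8h\le\varepsilon G$, and so
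\begin{equation}\label{long}
Q^G\ge x^{1-\varepsilon}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The subspaces.}
Let $X$ be a field with $3^{2s}$ elements, and let $\xi_1,\dots,\xi_s,\eta_1,\dots,\eta_s$ be a basis of $X$ over $k$. We identify
\[E=k\times X\times X\times k^s\]
as vector spaces. By \eqref{room}, we can choose a set $\mathcal I\subseteq[1,s]^2$ with $3fD$ elements. Choose integers $p_\iota$, for $\iota\in\mathcal I$, that take each value in $[1,fD]$ exactly three times. For $\iota=(\alpha,\beta)\in\mathcal I$, put $y_\iota=\xi_\alpha+\eta_\beta$ and
\[T_\iota=\{(c,y,y',z)\in E\mid y\in ky_\iota,\ z_\beta=0\}.\]
The lines $ky_\iota$ are pairwise distinct and different from $k\xi_1$.

For fixed $\beta$, the vectors $\xi_\alpha+\eta_\beta$ with $\alpha\in[1,s]$ are linearly independent. So the $\beta$-th coordinate of a linear map $X\to k^s$ can be prescribed freely on them. Thus, for every $\Lambda\subseteq\mathcal I$, there is a linear map $\varphi_\Lambda\colon X\to k^s$ such that, for all $\iota=(\alpha,\beta)\in\mathcal I$,
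\[\varphi_\Lambda(y_\iota)_\beta=0\quad\Longleftrightarrow\quad\iota\in\Lambda.\]

We call the levels $D\sigma$ and $D\sigma+1$ with $\sigma\in[g,h-1]$ \emph{paired}, and the $g$ levels $D\sigma+1$ with $\sigma\in[h,h+g-1]$ \emph{upper}. Every upper level exceeds every paired level. By \eqref{room}, we can choose pairwise distinct elements $\lambda_\omega\in X$, one for each paired level $\omega$, and $f$ further distinct elements $\lambda'_1,\dots,\lambda'_f\in X$.

The space $W$ will depend on an integer $i\in[0,f-1]$ and on subsets $\Lambda_\sigma\subseteq\mathcal I$, for $\sigma\in[g,h-1]$. Put
\[\Lambda(D\sigma+1)=\Lambda_\sigma,\qquad\Lambda(D\sigma)=\mathcal I\setminus\Lambda_\sigma,\]
and, for every paired level $\omega$,
\[W_\omega=\{(c,y,\lambda_\omega y,\varphi_{\Lambda(\omega)}(y))\mid c\in k,\ y\in X\}.\]
This space has dimension $2s+1$. The remaining $W_\omega$ do not depend on the $\Lambda_\sigma$. We use disjoint sets of upper levels for the following three purposes, which is possible by \eqref{room}.
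\begin{itemize}
\item[(a)] For every $\iota\in\mathcal I$, we take a set $S_\iota$ of $p_\iota$ levels and put $W_\omega=T_\iota$ for $\omega\in S_\iota$.
\item[(b)] On $2f$ levels, we place the $i$ planes
\[\Pi_j=\{(c,y,\lambda'_jy,0)\mid c\in k,\ y\in k\xi_1\},\qquad j\in[1,i],\]
together with $i$ zero spaces and $2(f-i)$ lines. Their dimensions add up to $2f$ for every $i$.
\item[(c)] On fewer than $f$ levels, we place lines. Their number is chosen so that $\dim W\equiv0\pmod f$ if $b$ is even and $\dim W\equiv f/2\pmod f$ if $b$ is odd.
\end{itemize}
On all other levels, we put $W_\omega=0$. Then $w$ depends neither on $i$ nor on the $\Lambda_\sigma$, and
\begin{equation}\label{w}
\dim W\equiv b\pmod2,\qquad w^2\equiv1\pmod{Q-1}.
\end{equation}
Let $a_i$ be the value of $\at(W)$ when all $\Lambda_\sigma$ are empty.

\medskip
\noindent\textbf{Step 3: The progression.}
Fix $i$. The dimensions of the $W_\omega$ are now fixed, so Proposition~\ref{count}(i) applies with one constant $c$ and one function $\Psi$. We claim that
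\begin{equation}\label{linear}
\at(W)=a_i+12(Q-1)\sum_{\sigma=g}^{h-1}\theta_{D\sigma}\sum_{\iota\in\Lambda_\sigma}\frac{3^{p_\iota}-1}2 .
\end{equation}

Let $S_\Pi^0$ be the set of levels in $S_\Pi$ that are not paired. It does not depend on the $\Lambda_\sigma$. Since the $\lambda_\omega$ are distinct, the spaces at two different paired levels meet in the line $k\times0\times0\times0$. Hence $S_\Pi$ contains at most one paired level, and
\[\sum_\Pi\Psi(S_\Pi)=\sum_\Pi\Psi(S^0_\Pi)+\sum_{\omega\text{ paired}}\ \sum_{\Pi\subseteq W_\omega}\big(\Psi(S_\Pi^0\cup\{\omega\})-\Psi(S_\Pi^0)\big).\]

Let $\omega$ be paired. The space $W_\omega\cap T_\iota$ is a plane if $\iota\in\Lambda(\omega)$ and a line otherwise. Different $\iota\in\Lambda(\omega)$ give different planes, and $W_\omega$ contains none of the $\Pi_j$. Thus $S^0_\Pi=S_\iota$ for $\Pi=W_\omega\cap T_\iota$ with $\iota\in\Lambda(\omega)$, and $S^0_\Pi=\emptyset$ for all other planes of $W_\omega$. The number of planes in $W_\omega$ is fixed. Up to a term independent of the $\Lambda_\sigma$, the inner sum above therefore equals
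\[\sum_{\iota\in\Lambda(\omega)}\big(\Psi(S_\iota\cup\{\omega\})-\Psi(S_\iota)-\Psi(\{\omega\})+\Psi(\emptyset)\big).\]
Adding an element $\iota$ to $\Lambda_\sigma$ moves it from $\Lambda(D\sigma)$ to $\Lambda(D\sigma+1)$. By \eqref{swap}, applied with $S=S_\iota$ and with $S=\emptyset$, this increases $\at(W)$ by $6(Q-1)\theta_{D\sigma}(3^{p_\iota}-1)$. This proves \eqref{linear}.

By Lemma~\ref{digits} with $T=fD$, the inner sums in \eqref{linear} independently take all values in $[0,Q^D-1]$. By Lemma~\ref{weights}(i), every quotient $\theta_{D(\sigma+1)}/\theta_{D\sigma}$ is an integer in $[1,Q^D]$. Expanding in the mixed radix system given by these quotients, we see that the double sum in \eqref{linear} represents every nonnegative multiple of $\theta_{Dg}$ below $\theta_{D(h-1)}$. By Lemma~\ref{weights}(ii), Lemma~\ref{basic} and Step~1, condition (i) holds for every $i$ with
\[a=a_i,\qquad M=12(Q-1)\theta_{Dg},\qquad L=Q^G,\]
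and $L\ge x^{1-\varepsilon}$ by \eqref{long}. We have $4\mid M$ and $3\mid a_i$. The primes $\ell>3$ dividing $M$ are the odd prime divisors of $Q-1$.

\medskip
\noindent\textbf{Step 4: The congruences.}
Since $d$ is even, $\nu$ is even, and \eqref{size} gives $|\overline P|\equiv1\pmod4$. Also $3^dQ^e\equiv1\pmod4$. By \eqref{cong}, we get $2a_i\equiv1-(-1)^{\dim W}\pmod4$. Hence $a_i\equiv b\pmod2$ by \eqref{w}.

The plane $\Pi_{i+1}$ lies in no $T_\iota$ and in no space at a paired level. Replacing $i$ by $i+1$ therefore changes $|S_\Pi|$ only for $\Pi=\Pi_{i+1}$, namely from $0$ to $1$. By \eqref{size}, this decreases $|\overline P|$ by $8w^2+12$. Thus \eqref{cong} and \eqref{w} yield
\[a_i\equiv a_0+10\,i\,(3^dwQ^e)^{-1}\pmod{Q-1}.\]
Since $f\equiv2\pmod4$, we have $8\mid Q-1$ and $5\nmid Q-1$. Consequently, exactly $f/2$ of the $i\in[0,f-1]$ satisfy $a_i\equiv b\pmod4$. Moreover, for each odd prime $\ell\mid Q-1$, the congruence $a_i\equiv N\pmod\ell$ determines $i$ modulo $\ell$.

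The order of $3$ modulo such a prime $\ell$ divides $f$ but does not divide $2$. So it is a multiple of the odd prime $f/2$. This gives $\ell\equiv1\pmod f$, and in particular $\ell>f$. Hence each $\ell$ excludes at most one $i\in[0,f-1]$. The product of these primes is less than $3^f$, and each exceeds $9$, so there are fewer than $f/2$ of them. Therefore some $a=a_i$ satisfies both (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa$ be as in Proposition~\ref{primes}, and let $n$ be large. We apply Proposition~\ref{progression} with $\varepsilon=\kappa/2$ and $x=n/2$. For any choice of $b$ and $N$, condition (i) gives $M\le x/(L-1)\le2x^\varepsilon$. Hence, for all $y$ with $n/4\le y\le n$,
\begin{equation}\label{range}
M\le y^\kappa\qquad\text{and}\qquad L-1\ge y^{1-\kappa}.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $n\not\equiv1\pmod3$.

Take $b=n$ and $N=n-1$, and put $y=n-1-a$. By (ii) and (iii), $y$ is coprime to $M$. By Proposition~\ref{primes} and \eqref{range}, there is a prime $p=y-jM$ with $j\in[0,L-1]$. Then
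\[n=(a+jM)+(p+1).\]

\noindent\textbf{Case 2:} $n\equiv1\pmod3$.

Take $b=n-2$ and $N=n$, and put $y=(n-a)/2$. By (ii) and (iii), $y$ is an odd integer coprime to $M/2$. As before, there is a prime $p=y-jM/2$ with $j\in[0,L-1]$. Then
\[n=(a+jM)+2p.\]

In both cases, $n$ is a sum of two elements of $\cN$ by Lemma~\ref{quadratic}, and Proposition~\ref{glob} completes the proof.
\end{proof}

Our first corollary answers \cite[Question~2]{CGP} for all but finitely many pairs $(n,r)$ with $r\ge2$.

\begin{corollary}
There is $n_1\in\N$ with the following property. For all $n\ge n_1$ and all $r\ge2$, a primefree CK domain with exactly $n$ atoms and exactly $r$ maximal ideals exists if and only if $n\ge3r$.
\end{corollary}

\begin{proof}
The necessity, and the sufficiency for $r\ge3$ and large $n$, are among the main results of \cite[Section~1.2]{CGP}. The case $r=2$ is Theorem~\ref{main}.
\end{proof}

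The second corollary concerns $r=1$.

\begin{corollary}\label{odd}
Let $\varepsilon\in(0,1)$. For all sufficiently large $x$, there is an arithmetic progression of at least $x^{1-\varepsilon}$ odd integers not exceeding $x$, each of which is the number of atoms of a primefree local CK domain.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{progression} with $b=1$.
\end{proof}

The common difference of our progressions is divisible by a power of $3$ that tends to infinity with $x$. They therefore do not decide whether $\cN$ has positive density.

\begin{thebibliography}{99}

\bibitem{AB} D.~D. Anderson and K.~Bombardier, \emph{Atoms in quasilocal integral domains}, arXiv:1810.02922.

\bibitem{AM} D.~D. Anderson and J.~L. Mott, \emph{Cohen--Kaplansky domains: integral domains with a finite number of irreducible elements}, J. Algebra \textbf{148} (1992), 17--41.

\bibitem{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452.

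\bibitem{CGP} P.~L. Clark, S.~Gosavi and P.~Pollack, \emph{The number of atoms in a primefree atomic domain}, Comm. Algebra \textbf{45} (2017), 5431--5442. Numbering refers to arXiv:1512.05024.

\bibitem{CK} I.~S. Cohen and I.~Kaplansky, \emph{Rings with a finite number of primes. I}, Trans. Amer. Math. Soc. \textbf{60} (1946), 468--477.

\bibitem{CS} J.~Coykendall and C.~Spicer, \emph{Cohen--Kaplansky domains and the Goldbach conjecture}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2227--2233.

\bibitem{Fo} E.~Fogels, \emph{On the zeros of $L$-functions}, Acta Arith. \textbf{11} (1965), 67--96.

\bibitem{Ga} P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Ka} F.~Kainrath, \emph{On local half-factorial orders}, Arithmetical Properties of Commutative Rings and Monoids, Lect. Notes Pure Appl. Math., vol.~241, Chapman \& Hall/CRC, 2005, pp.~316--324.

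\bibitem{RRT} R.~M. Roth, N.~Raviv and I.~Tamo, \emph{Construction of Sidon spaces with applications to coding}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4412--4422.

\bibitem{TZ} J.~Thorner and A.~Zaman, \emph{Refinements to the prime number theorem for arithmetic progressions}, Math. Z. \textbf{306} (2024), Paper No.~54.

\end{thebibliography}

\end{document}
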